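\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\date{}

\begin{document}

\begin{center}
{\Large\bf One-sided type-D Ricci-flat metrics\\ with non-aligned centres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
The known one-sided type-D Ricci-flat multi-centre metrics are toric, with all centres on one axis. Yu Chen has asked whether the centres can be moved off the axis, as they can in the Gibbons--Hawking metrics. We show that they can. We solve the Boyer--Finley equation with sources on any number of radial half-lines and determine exactly when the resulting metric is Riemannian. Every finite non-collinear set of at least four points occurs as the set of centres. The metrics have conical singularities along the half-lines and admit only one Killing vector, even locally.

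\section{Introduction}

Most explicit Ricci-flat four-metrics come from situations in which the Einstein equations become linear. The basic example is the family of self-dual metrics of Gibbons and Hawking \cite{gh}. They are built from harmonic functions on $\mathbb R^3$, whose poles may be placed anywhere. The poles, or centres, are the zeros of a Killing vector, and for a generic configuration there is no other symmetry.

The next simplest condition on the curvature is that one half of the Weyl tensor has type D. A one-sided type-D Ricci-flat metric is conformally K\"ahler and always has a Killing vector. Przanowski and Bia\l ecki \cite{pb} reduced its field equations to the Boyer--Finley, or $SU(\infty)$ Toda, equation \cite{bf}. Tod \cite{tod} showed that if there is a second, commuting Killing vector, then Ward's transformation \cite{ward} makes the problem linear. Biquard and Gauduchon \cite{bg} classified the toric asymptotically locally flat (ALF) metrics of this type. These have any number of centres on one axis and, with a few exceptions such as the Kerr and Chen--Teo \cite{ct} metrics, they have conical singularities. Chen \cite{chen} studied the toric solutions as multi-centre metrics. He asked whether they have generalizations whose centres do not lie on any one axis.

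There are two difficulties. Without the second symmetry the equation is nonlinear, so centres cannot be superposed. Moreover, Li \cite{li} proved that all smooth complete examples with square-integrable curvature and non-Euclidean volume growth are toric. ALF generalizations must therefore have singularities, as the aligned metrics do in general. Explicit solutions of the Boyer--Finley equation without symmetry are known \cite{caltod,msw}, but they do not provide such configurations. Line sources for this equation were proposed in supergravity by Gaiotto and Maldacena \cite{gm}, who treated the axisymmetric case by Ward's method. Li and Liu \cite{ll} solved a Dirichlet problem for a related equation to construct Poincar\'e--Einstein metrics.

Here we answer Chen's question in the affirmative. One centre is placed at the origin of $\mathbb R^3$. The others are placed at prescribed points, and each is joined to infinity by a radial half-line, which we call a string. We use the linearized equation only to produce the model of a single centre. A comparison principle takes the place of superposition.

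Section \ref{s-ansatz} recalls the form of the metric and specifies the data. In section \ref{s-model} we obtain the one-centre model by a hodograph transformation. Section \ref{s-exist} proves existence and uniqueness for the Boyer--Finley equation. In section \ref{s-local} we decide when the metric is Riemannian and describe it near the strings, near the centres and at infinity. In section \ref{s-killing} we show that there is no second Killing vector and state the answer to the question as theorem \ref{t-main}.

\section{Boyer--Finley equation and one-sided type-D metrics}\label{s-ansatz}

We use the following result \cite{pb,tod,bg}. Let $z=x+iy$, let $c>0$ be a constant, and suppose that
\begin{equation}\label{toda}
u_{xx}+u_{yy}+(e^u)_{\xi\xi}=0,\qquad W=c\,\xi(\xi u_\xi-2).
\end{equation}
Then the right-hand side of
\begin{equation}\label{deta}
d\eta=W_x\,dy\wedge d\xi+W_y\,d\xi\wedge dx+\xi^2(\xi^{-2}We^u)_\xi\,dx\wedge dy
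\end{equation}
is closed. If $\eta$ is a connection form with this curvature, then wherever $\xi>0$ and $W>0$ the metric
\begin{equation}\label{metric}
g=W^{-1}\eta^2+W\big(d\xi^2+e^u|dz|^2\big)
\end{equation}
is Ricci-flat. The metric $\xi^{-2}g$ is K\"ahler, with complex structure $J$. The self-dual Weyl tensor of $g$ has type D. Its simple eigenvalue is a non-zero constant times $\xi^{-3}$, and the corresponding eigenform determines $\pm J$. The vertical Killing vector $K$, normalized by $\eta(K)=1$, equals $\pm J\nabla\xi$.

These formulas are covariant under holomorphic changes of $z$, so we let $z$ range over the unit sphere $(S^2,\sigma)$, with Laplacian $\Delta$. Put
\[
\tau=\xi-\xi_0,\qquad e^u|dz|^2=w\,\sigma,\qquad f=\log w,
\]
where $\xi_0>0$ is a constant. The Boyer--Finley equation becomes
\begin{equation}\label{sph}
\Delta f+w_{\tau\tau}=2 .
\end{equation}
We regard $(z,\tau)\in S^2\times(0,\infty)$ as polar coordinates on $\mathbb R^3\setminus\{0\}$. Integrals with no indicated measure are taken with respect to the area of $\sigma$.

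The data are distinct points $(z_j,\tau_j)$ and weights $\beta_j>0$, for $j=1,\dots,N$. The directions $z_j$ need not be distinct. The \emph{centres} are these points and the origin. The \emph{strings} are the half-lines $\{z_j\}\times[\tau_j,\infty)$, and $\mathcal N$ is their complement in $S^2\times(0,\infty)$. Let $d_j$ be the sine of half the distance to $z_j$, so that $\Delta\log d_j^2=4\pi\delta_{z_j}-1$. Define
\[
a(z,\tau)=1-\sum_{z_j=z,\ \tau_j<\tau}\beta_j,\qquad
G_\tau=-\sum_{\tau_j<\tau}\beta_j\log d_j^2\ \ge0,\qquad
\chi=2-\sum_j\beta_j .
\]
We look for a solution on $\mathcal N$ with $f(\cdot,\tau)-G_\tau$ bounded for $\tau\notin\{\tau_j\}$. The metric $w\sigma$ then has cone angle $2\pi a(z,\tau)$ at $z$.

We call the data \emph{admissible} if $a(z,\infty)>0$ for all $z$ and there is a metric $\rho\sigma$ of curvature one with cone angles $2\pi a(z,\infty)$. This means that $\log\rho-G_\infty$ is bounded and
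\begin{equation}\label{rho}
\Delta\log\rho+2\rho=2-4\pi\sum_j\beta_j\delta_{z_j}.
\end{equation}
Then $\int\rho=2\pi\chi>0$, $\inf\rho>0$, and $\rho\in L^{1+\delta}$ for some $\delta>0$. Suppose that at least three directions occur, with total weights $B_k\in(0,1)$. By the theorems of Troyanov \cite{tro} and Luo and Tian \cite{lt}, the data are admissible exactly when
\begin{equation}\label{troy}
\sum_kB_k<2,\qquad B_k<\sum_{l\ne k}B_l\quad\text{for every }k .
\end{equation}
Two opposite directions with equal total weights less than one are also admissible. This is the aligned case.

The area of $w\sigma$ will be
\begin{equation}\label{area}
A(\tau)=4\pi\tau^2-2\pi\sum_j\beta_j(\tau-\tau_j)_+^2 .
\end{equation}
Since $A''\ge4\pi\chi$, both $A$ and $A'$ are positive for $\tau>0$. For $\tau>\max\tau_j$ we have
\begin{equation}\label{mu}
A=2\pi\chi\big[(\tau+\mu)^2-\nu\big],\qquad
\mu=\frac1\chi\sum_j\beta_j\tau_j,\qquad
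\nu=\mu^2+\frac1\chi\sum_j\beta_j\tau_j^2 .
\end{equation}

\section{Hodograph transformation and the model of one centre}\label{s-model}

For an axisymmetric solution $U(z,\tau)$ of the Boyer--Finley equation put $s=\log|z|$ and $\varrho^2=e^{2L}=|z|^2e^U$. The equation says that the form
\begin{equation}\label{zeta}
d\zeta=L_s\,d\tau-\varrho^2L_\tau\,ds
\end{equation}
is closed. Following Ward \cite{ward}, take $\varrho$ and $\zeta$ as independent variables. This gives the linear system $\tau_\varrho=-\varrho s_\zeta$, $\tau_\zeta=\varrho s_\varrho$. With $R^2=\varrho^2+\zeta^2$, $p=R+\zeta$ and $q=R-\zeta$, two solutions are
\[
(\tau,s)=(\zeta,\log\varrho),\qquad(\tau,s)=\big(R,\tfrac12\log(q/p)\big).
\]
Let $0<a_+<a_-\le1$, $P=1/a_+$ and $Q=1/a_-$. The combination with coefficients $(P+Q)/2$ and $(P-Q)/2$ is
\begin{equation}\label{model}
|z|^2=p^Qq^P,\qquad\tau=\tfrac12(Pp-Qq),\qquad|z|^2e^U=pq .
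\end{equation}
The map $(p,q)\mapsto(s,\tau)$ is a diffeomorphism of $(0,\infty)^2$ onto $\mathbb R^2$. Writing $E=P^2p+Q^2q$, we find
\begin{equation}\label{derivs}
L_s=\frac{Pp+Qq}{E}\in[a_+,a_-],\qquad U_\tau=2L_\tau=\frac{2(P-Q)}{E}>0 .
\end{equation}
The right-hand side of (\ref{zeta}) equals $(dp-dq)/2$, which confirms directly that $U$ is a solution. We shall use three further properties.

First, $U-(2a_\pm-2)\log|z|$ is bounded near each point of the half-axis $z=0$, $\pm\tau>0$. Second, with $\gamma=(P+Q)/2$, the function $U$ is invariant under the symmetry
\begin{equation}\label{scale}
u(z,\tau)\longmapsto u^\lambda(z,\tau)=u(\lambda^\gamma z,\lambda\tau)+(2\gamma-2)\log\lambda .
\end{equation}
Third, the solutions $U_\kappa(z,\tau)=U(\kappa z,\tau)+2\log\kappa$ are strictly ordered, because
\begin{equation}\label{order}
2a_+\le\kappa\,\partial_\kappa U_\kappa\le2a_- .
\end{equation}

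The model describes flat space. For $k>0$ consider $k(|d\zeta_1|^2+|d\zeta_2|^2)$ with the Killing vector that rotates $\zeta_1,\zeta_2$ at rates $P/k,-Q/k$. Set $p=|\zeta_1|^2$, $q=|\zeta_2|^2$ and $z=\zeta_1^Q\zeta_2^P$. The moment map is $\tau$, and the metric takes LeBrun's form \cite{leb}
\begin{equation}\label{flat}
W_0^{-1}\eta_0^2+W_0\big(d\tau^2+e^U|dz|^2\big),\qquad W_0=k/E .
\end{equation}
Here $d\eta_0$ is given by (\ref{deta}) with $W_0,U,\tau$ in place of $W,u,\xi$ and with the factors $\xi^{\pm2}$ omitted.

\section{Solutions with several centres}\label{s-exist}

From now on we fix admissible data and a solution $\rho$ of (\ref{rho}).

\subsection{Comparison of solutions}\label{s-comp}

Let $D$ be $S^2$ or a closed disc in it, and let $I$ be an open interval. Let $f_1,f_2$ be smooth on $(D\setminus\{z_j\})\times I$, and put $w_i=e^{f_i}$. Assume that
\begin{itemize}
\item $\Delta f_1+(w_1)_{\tau\tau}\ge\Delta f_2+(w_2)_{\tau\tau}$ wherever $f_1>f_2$;
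\item $f_1<f_2$ on $\partial D\times I$, and $\partial D$ contains no $z_j$;
\item $(f_1-f_2)_+$ and $w_1/\rho$ are bounded over each compact subinterval of $I$.
\end{itemize}
We claim that
\begin{equation}\label{Y}
Y(\tau)=\int_D(w_1-w_2)_+\quad\text{is convex on }I .
\end{equation}
The differences $f_1-f_2$ and $w_1-w_2$ have the same sign. Kato's inequality \cite{kato}, applied to the first in $z$ and to the second in $\tau$, therefore gives
\[
\Delta(f_1-f_2)_++\partial_\tau^2(w_1-w_2)_+\ge0
\]
in distributions away from the lines $z=z_j$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cut-offs $\vartheta(-l^{-1}\log d_j)$ vanish near $z_j$, and their Laplacians have $L^1$ norm $O(1/l)$. Test the inequality against these cut-offs times a non-negative function of $\tau$, and let $l\to\infty$. This gives $Y''\ge0$. Since $Y$ is continuous by dominated convergence, (\ref{Y}) follows.

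For functions that are smooth on all of $S^2\times I$, the same proof works with any smooth strictly increasing function in place of the exponential.

\subsection{Regularized problem}

Let $H_\varepsilon$ be the heat operator of $S^2$ at time $\varepsilon$. Let $\theta_\varepsilon$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[\varepsilon,\infty)$. Put
\[
F_\varepsilon=2-4\pi\sum_j\beta_j\,\theta_\varepsilon(\tau-\tau_j)\,H_\varepsilon\delta_{z_j}.
\]
This function is at most $2$ and is non-increasing in $\tau$. Let $\Pi_\varepsilon$ be smooth and non-decreasing, equal to $-2$ on $(-\infty,-2/\varepsilon]$ and to $0$ on $[-1/\varepsilon,\infty)$. For large $T$ define $\mu_T$ by
\[
2\pi\chi\,(T^2+2\mu_TT+1)=A(T).
\]
By (\ref{mu}), $\mu_T\to\mu>0$ as $T\to\infty$. Set
\[
\bar f=\log(\tau^2+2\mu_T\tau+1)+H_\varepsilon\log\rho .
\]
On $S^2\times[0,T]$ consider the problem
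\begin{equation}\label{approx}
\Delta f+(e^f)_{\tau\tau}=F_\varepsilon+\Pi_\varepsilon(f),\qquad
f|_{\tau=0}=-2/\varepsilon,\qquad f|_{\tau=T}=\bar f|_{\tau=T}.
\end{equation}

The constant $-2/\varepsilon$ is a subsolution. Jensen's inequality gives $e^{H_\varepsilon\log\rho}\le H_\varepsilon\rho$, so (\ref{rho}) implies $\Delta\bar f+(e^{\bar f})_{\tau\tau}\le F_\varepsilon$. For small $\varepsilon$ we have $\bar f\ge-1/\varepsilon$, so $\bar f$ is a supersolution.

Replace the exponential by a smooth function $\mathcal E$ that agrees with it on $[-2/\varepsilon,\max\bar f]$ and whose derivative lies between two positive constants. Given $\tilde f\in L^2$, solve the linear equation
\[
\Delta f+\big(\mathcal E'(\tilde f)f_\tau\big)_\tau=F_\varepsilon+\Pi_\varepsilon(\tilde f)
\]
with the boundary values in (\ref{approx}). The map $\tilde f\mapsto f$ is continuous in $L^2$ and its range is bounded in $H^1$. By Schauder's theorem it has a fixed point, which is smooth by the De Giorgi--Nash and Schauder estimates \cite{gt}. By (\ref{Y}) this solution satisfies $-2/\varepsilon\le f\le\bar f$. Hence it solves (\ref{approx}).

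The solution is non-decreasing in $\tau$. Indeed, for $h>0$ the function $f(z,\tau+h)$ is a supersolution on $[0,T-h]$. It is at least $f$ at $\tau=0$ by the lower bound, and at $\tau=T-h$ because $\bar f$ increases with $\tau$. So (\ref{Y}) applies again.

\subsection{Passage to the limit}

The area $A_\varepsilon(\tau)=\int e^f$ is non-decreasing. Its second derivative $\int(F_\varepsilon+\Pi_\varepsilon(f))$ is uniformly bounded. Along a subsequence $\varepsilon\to0$ it therefore converges in $C^1[0,T]$ to a function $A_0$, with $A_0(0)=0$ and $A_0(T)=A(T)$. Let $\tau_*$ be the largest zero of $A_0$.

Fix $\tau_*<\tau^-<\tau^+<T$ with $\tau^\pm\notin\{\tau_j\}$. Choose smooth probability densities $\psi^-$ and $\psi^+$, supported just below $\tau^-$ and just above $\tau^+$ respectively. Put $f^\pm=\int\psi^\pm f\,d\tau$. By monotonicity,
\[
f^-\le f(\cdot,\tau)\le f^+\qquad(\tau^-\le\tau\le\tau^+).
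\]
Averaging (\ref{approx}) gives, for small $\varepsilon$,
\[
\Delta\big(f^\pm-H_\varepsilon G_{\tau^\pm}\big)
=2-\sum_{\tau_j<\tau^\pm}\beta_j+\int\psi^\pm\,\Pi_\varepsilon(f)\,d\tau-\int(\psi^\pm)''e^f\,d\tau .
\]
Since $e^f\le CH_\varepsilon\rho$, the right-hand side is bounded in $L^{1+\delta}(S^2)$. Hence the oscillation of $f^\pm-H_\varepsilon G_{\tau^\pm}$ is bounded.

The areas control the additive constants. We have $\int e^{f^+}\le C$ and $H_\varepsilon G_{\tau^+}\ge0$. Also $\int e^{f^-}\ge C^{-1}$ by monotonicity and the choice of $\tau^-$, while $\int e^{H_\varepsilon G_{\tau^-}}\le\int e^{G_{\tau^-}}<\infty$. Consequently
\[
H_\varepsilon G_{\tau^-}-C\le f(\cdot,\tau)\le H_\varepsilon G_{\tau^+}+C\qquad(\tau^-\le\tau\le\tau^+).
\]
In particular $\Pi_\varepsilon(f)=0$ on this slab for small $\varepsilon$. Thus $A-A_0$ is an affine function on $[\tau_*,T]$ that vanishes at $T$. If $\tau_*>0$, then $A_0(\tau_*)=A_0'(\tau_*)=0$, so this affine function would have positive value and positive slope at $\tau_*$. This is impossible. Therefore $\tau_*=0$ and $A_0=A$.

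The last estimate makes the equation uniformly elliptic on compact subsets of $\mathcal N\cap\{\tau<T\}$, where $F_\varepsilon\to2$ smoothly. A subsequence converges smoothly there to a solution of (\ref{sph}). The constants do not depend on large $T$, so we may next let $T\to\infty$ along a subsequence. We obtain a solution on $\mathcal N$, non-decreasing in $\tau$, such that
\begin{equation}\label{two}
G_{\tau^-}-C\le f(\cdot,\tau)\le G_{\tau^+}+C\qquad(0<\tau^-\le\tau\le\tau^+,\ \ \tau^\pm\notin\{\tau_j\}),
\end{equation}
with $C$ depending on $\tau^\pm$, and
\begin{equation}\label{upper}
w\le\bar w:=(\tau^2+2\mu\tau+1)\rho,\qquad\int w=A(\tau).
\end{equation}
The areas pass to the limit because the densities are bounded in $L^{1+\delta}$.

\subsection{Scaling inequality and uniqueness}

Fix $\hat\tau>\max\tau_j$. By (\ref{two}) we can choose $C'$ so that the solution $\underline w=(\tau^2+2\mu\tau-C')\rho$ satisfies $0<\underline w\le w$ at $\tau=\hat\tau$. For $\tau\ge\hat\tau$ the function $\int(\underline w-w)_+$ is convex and starts at zero. It is at most $\int(\bar w-w)$, which is constant by (\ref{mu}). A bounded convex function on such a half-line is non-increasing, so $\underline w\le w$. Hence
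\begin{equation}\label{inf}
w/\rho=(\tau+\mu)^2+O(1)\qquad(\tau\to\infty),
\end{equation}
uniformly in $z$.

For $\lambda>1$ the function
\[
w_\lambda(z,\tau)=\lambda^{-2}w\big(z,\lambda(\tau+\mu)-\mu\big)
\]
solves (\ref{sph}) away from the lines $z=z_j$ and satisfies (\ref{inf}). Since $\lambda(\tau+\mu)-\mu>\tau$, estimate (\ref{two}) shows that $(\log w-\log w_\lambda)_+$ is bounded over compact $\tau$-intervals. Thus $\int(w-w_\lambda)_+$ is convex on $(0,\infty)$. It is bounded and tends to zero as $\tau\to0$, so $w\le w_\lambda$. Differentiating at $\lambda=1$ gives
\begin{equation}\label{phi}
\varphi:=(\tau+\mu)f_\tau-2\ \ge\ 0 .
\end{equation}
If $\tilde w$ is another solution with the same bounds, the same argument gives $\tilde w\le w_\lambda$ and $w\le\tilde w_\lambda$. Letting $\lambda\to1$ shows that $\tilde w=w$. This completes the proof of our first result.

\begin{theorem}\label{t-toda}
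For admissible data and a given $\rho$, equation (\ref{sph}) has exactly one smooth positive solution $w$ on $\mathcal N$ that satisfies (\ref{two}), (\ref{inf}) and $\int w\to0$ as $\tau\to0$. Its area is (\ref{area}), and it obeys (\ref{phi}).
\end{theorem}

In the aligned case uniqueness forces axial symmetry, and we are back in the toric setting of \cite{tod,bg,chen}.

\section{The metric near its singularities and at infinity}\label{s-local}

\subsection{Regularity along the strings}\label{s-reg}

Let $0<a\le1$. Let $u$ solve the Boyer--Finley equation in a cylinder minus its axis $z=0$, and suppose that $v=u-(2a-2)\log|z|$ is bounded. By (\ref{two}), our solution has this form near every point other than a centre, in a local coordinate centred at that point. Let $\Delta_a$ be the Laplacian of the cone metric $|z|^{2a-2}|dz|^2=dr^2+a^2r^2d\theta^2$. Then
\begin{equation}\label{cone}
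\Delta_av+(e^vv_\tau)_\tau=0 .
\end{equation}
In the coordinates $(re^{i\theta},\tau)$ this is a uniformly elliptic equation in divergence form with bounded coefficients. The axis has capacity zero, so Caccioppoli's inequality shows that $v$ is an $H^1_{\rm loc}$ weak solution across it. By the De Giorgi--Nash theorem $v$ is H\"older continuous.

We next estimate $\nabla v$. Freezing $e^v$ at a point of the axis gives the Laplacian of a three-dimensional cone. Its homogeneous harmonic functions of locally finite energy have degrees $l/a+l'$, with integers $l,l'\ge0$. Every non-zero degree is therefore at least $1$. Harmonic replacement in balls centred at that point gives
\[
\int_{B_{r'}}|\nabla v|^2\le C\Big[(r'/r'')^3+\big(\mathop{\rm osc}_{B_{r''}}v\big)^2\Big]\int_{B_{r''}}|\nabla v|^2\qquad(r'<r''),
\]
with integrals taken in the cone volume. The standard iteration \cite[ch.~III]{gia} yields $\int_{B_{r'}}|\nabla v|^2\le C_\delta(r')^{3-2\delta}$ for every $\delta>0$. Interior estimates away from the axis then give $|\nabla v|\le C_\delta r^{-\delta}$. In particular $v_\tau\in L^4_{\rm loc}$.

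The difference $d=v-\tilde v$ of two such solutions satisfies
\begin{equation}\label{diff}
\Delta_ad+(e^vd_\tau+b\,d)_\tau=0,\qquad b=\tilde v_\tau\,\frac{e^v-e^{\tilde v}}{v-\tilde v}\in L^4_{\rm loc}.
\end{equation}
Since $4$ exceeds the dimension, the local H\"older norm of $d$ is bounded by its $L^2$ norm \cite[ch.~III]{lu}. Applying this to difference quotients in $\tau$ shows that $v_\tau$ is H\"older continuous up to the axis. So $b$ is in fact bounded. Also $\varphi=(\tau+\mu)v_\tau-2$ is a weak solution of
\begin{equation}\label{lin}
\Delta_a\varphi+(e^v\varphi_\tau+e^vv_\tau\varphi)_\tau=0 .
\end{equation}
Harnack's inequality \cite[theorem 8.20]{gt} applies to non-negative solutions of (\ref{diff}) and (\ref{lin}), at points of the axis as well. All local constants depend only on $a$, on the domains and on the bounds for $|v|$ and $|\tilde v|$.

\subsection{Positivity and behaviour at infinity}

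For $\tau>\max\tau_j$, formula (\ref{mu}) gives
\[
\int w\varphi=(\tau+\mu)A'-2A=4\pi\chi\nu>0 .
\]
By (\ref{phi}) and Harnack's inequality, $\varphi>0$ everywhere outside the centres, including on the strings. By (\ref{inf}), $\log(w_\lambda/\rho)$ is bounded on a fixed slab uniformly as $\lambda\to\infty$. Harnack's inequality for $w_\lambda$ therefore gives $\sup_z\varphi\le C\inf_z\varphi$ for all large $\tau$, and hence
\begin{equation}\label{phiinf}
C^{-1}\tau^{-2}\le\varphi\le C\tau^{-2}.
\end{equation}
Put $m=\xi_0-\mu$. Then (\ref{toda}) reads
\begin{equation}\label{W}
W=\frac{c\,\xi}{\tau+\mu}\,(2m+\xi\varphi).
\end{equation}
So $W>0$ throughout $\mathcal N$ if and only if $m\ge0$. With $\xi_j=\xi_0+\tau_j$ this condition is
\begin{equation}\label{pos}
\sum_j\beta_j\xi_j\le2\xi_0 ,
\end{equation}
and we assume it from now on. At infinity $W=2cm+O(1/\tau)$. If $m=0$, then $W$ is comparable to $1/\tau$.

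The space $\mathcal N$ retracts radially onto a small sphere about the origin. By (\ref{deta}) and (\ref{area}), the flux of $d\eta$ through this sphere is
\[
c\,(\xi^2A''-2\xi A'+2A)=8\pi c\,\xi_0^2 .
\]
For each integer $n\ge1$ there is therefore a circle bundle $M_n\to\mathcal N$ of degree $\pm n$, with period $\ell=8\pi c\,\xi_0^2/n$, carrying a connection $\eta$ with curvature (\ref{deta}). Formula (\ref{metric}) defines a one-sided type-D Ricci-flat metric on $M_n$.

\subsection{The centres on the strings}\label{s-nut}

Fix $j$. In this subsection translate $z$ and $\tau$ so that the $j$th centre is at $(0,0)$. Let $a_-$ and $a_+=a_--\beta_j$ be the values of $a$ just below and just above it, and let $U$ be the model (\ref{model}). Consider the boxes $\mathcal B_\lambda=\{|z|\le\lambda^\gamma,\ |\tau|\le\lambda\}$ for small $\lambda$.

If $u\le U_\kappa$ on $\partial\mathcal B_\lambda$, then the same holds inside. To see this, compare $u$ with $U_{\kappa'}(z,\tau+h)$, where $\kappa'>\kappa$ and $h>0$. The boundary inequality becomes strict by (\ref{derivs}) and (\ref{order}). The positive part of the difference is bounded: for $\tau\ge-h/2$ we have
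\[
u\le(2a_+-2)\log|z|+C\le U_{\kappa'}(z,\tau+h)+C',
\]
and for $\tau\le-h/2$ the same holds with $a_-$. Now apply (\ref{Y}) and let $h\to0$, $\kappa'\to\kappa$. Lower bounds propagate in the same way, using $U_{\kappa'}(z,\tau-h)$ with $\kappa'<\kappa$.

By (\ref{two}), $u-U$ is bounded on the boundary of a small box. By (\ref{order}), $u$ then lies between two of the $U_\kappa$ in that box. Let $\kappa_+(\lambda)$ be the least $\kappa$ with $u\le U_\kappa$ in $\mathcal B_\lambda$, and let $\kappa_-(\lambda)$ be the greatest $\kappa$ with $u\ge U_\kappa$ there. These numbers are monotone in $\lambda$ and have limits $\kappa_\pm\in(0,\infty)$ as $\lambda\to0$.

Take any sequence $\lambda\to0$. By subsection \ref{s-reg}, along a subsequence the functions $u^\lambda-U$, defined by (\ref{scale}), converge locally uniformly outside $(0,0)$, including on the axis. Call the limit $u^*-U$. Then $u^*\le U_{\kappa_+}$. Suppose that these two solutions differ. Harnack's inequality for (\ref{diff}) then bounds $U_{\kappa_+}-u^*$ below by a positive constant on $\partial\mathcal B_1$. So $u\le U_\kappa$ on $\partial\mathcal B_\lambda$ for some $\kappa<\kappa_+$ and some small $\lambda$. The inequality extends to $\mathcal B_\lambda$, contradicting $\kappa_+(\lambda)\ge\kappa_+$. Thus $u^*=U_{\kappa_+}$, and likewise $u^*=U_{\kappa_-}$.

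After rescaling $z$ we may take $\kappa_\pm=1$. Then $u^\lambda\to U$ smoothly off the axis. In the rescaled coordinates,
\[
\lambda W\to c\,\xi_j^2U_\tau=k/E,\qquad k=2c\,\xi_j^2(P-Q).
\]
Hence $\lambda^{-1}g$ converges off the axis, in suitable local gauges, to the flat metric (\ref{flat}). The uniform estimates of subsection \ref{s-reg} extend the convergence of $\lambda W$ to the axis, so $|K|^2=1/W\to0$ at the centre.

\subsection{Cone angles}

We return to a point of a string other than a centre. There $v$ and $W$ are H\"older continuous with some exponent $\alpha$, and $W>0$. Scaled interior estimates for (\ref{lin}) give $|\nabla W|=O(r^{\alpha-1})$, so $|d\eta|=O(r^{\alpha-1})$. Integration in $r$ produces a primitive of $d\eta$ of norm $O(r^\alpha)$. Subtracting it from $\eta$ leaves a flat connection. In a suitable gauge, therefore,
\begin{equation}\label{edge}
g=\big(1+O(r^\alpha)\big)\Big[W^{-1}\Big(dt+\frac{\ell h}{2\pi}\,d\theta\Big)^2+W\big(d\tau^2+e^v(dr^2+a^2r^2d\theta^2)\big)\Big].
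\end{equation}
Here $t$ has period $\ell$, and the holonomy $h\in\mathbb R/\mathbb Z$ is constant between consecutive centres. It is zero below the first centre on each line.

The jump of $\ell h$ at a centre is the flux of $d\eta$ through $\partial\mathcal B_\lambda$. The estimates just used are uniform under (\ref{scale}), so this flux can be computed in the model. There it equals the flux through a cylinder $|z|={\rm const}$, which by (\ref{derivs}) is $4\pi c\,\xi_j^2\,[L_s]_{\tau=-\infty}^{\tau=\infty}=-4\pi c\,\xi_j^2\beta_j$. Up to an overall sign we obtain
\begin{equation}\label{hol}
h(z,\tau)=\frac n2\sum_{z_j=z,\ \tau_j<\tau}\beta_j\,\frac{\xi_j^2}{\xi_0^2}\pmod 1 .
\end{equation}
If $h$ is rational with least denominator $n'$, then (\ref{edge}) is a conical singularity of angle $2\pi n'a$ along a surface.

\subsection{The centre at the origin}

Fix $0<\check\tau<\min\tau_j$. We first show that $w/\tau^2$ lies between two positive constants for $\tau\le\check\tau$. The argument is a comparison of rearrangements in the manner of Talenti \cite{tal} and Alvino, Trombetti, Diaz and Lions \cite{atdl}.

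For $0\le s\le4\pi$ let $\mathcal M(s,\tau)$ be the maximum of $\int_Sw(\cdot,\tau)$ over sets $S\subset S^2$ of area $s$. Then $\mathcal M_s=w^*$, the decreasing rearrangement of $w$. The corresponding function for the pull-back of $\sigma$ by a dilation is
\[
\mathfrak m(s)=\frac{4\pi\Lambda s}{4\pi+(\Lambda-1)s},\qquad\Lambda>1 .
\]
It is strictly concave and satisfies
\begin{equation}\label{m}
2\mathfrak m=2s-s(4\pi-s)\,\mathfrak m''/\mathfrak m' .
\end{equation}
Since $w(\cdot,\check\tau)$ is smooth and positive, with area $4\pi\check\tau^2$, we can choose $\Lambda$ so large that $\mathcal M\le\tau^2\mathfrak m$ at $\tau=\check\tau$. Equality holds at $s=0$, at $s=4\pi$ and at $\tau=0$.

Suppose that $\mathcal M>\tau^2\mathfrak m$ somewhere. For small $\varepsilon>0$ the function $\mathcal M-\tau^2\mathfrak m+\varepsilon\tau^2$ then has an interior maximum $(s',\tau')$. There $w^*=\tau'^2\mathfrak m'$. The function $w(\cdot,\tau')$ is not constant, since $\mathfrak m$ is strictly concave. It is real analytic, so its level sets have area zero and it has finitely many critical values. Let $S_s$ be its superlevel set of area $s$, and put $\mathcal J(s)=-\int_{S_s}\Delta f$, a continuous function of $s$.

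Keeping $S_{s'}$ fixed and varying $\tau$ gives
\[
2s'+\mathcal J(s')=\int_{S_{s'}}w_{\tau\tau}\le2\mathfrak m(s')-2\varepsilon .
\]
At regular levels the coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality on $S^2$ give
\[
\mathcal J(s)\ge-s(4\pi-s)\,(\log w^*)_s .
\]
By (\ref{m}) and continuity, $w^*/\mathfrak m'$ is strictly increasing near $s'$. Thus $\mathcal M_s>\tau'^2\mathfrak m'$ just to the right of $s'$, which contradicts maximality. So $\mathcal M\le\tau^2\mathfrak m$. Differentiating at $s=0$ and $s=4\pi$ gives
\[
\Lambda^{-1}\le w/\tau^2\le\Lambda .
\]

Put $\Theta=w/\tau^2$, and let a dot denote the derivative in $\log\tau$. Then
\[
\Delta\log\Theta+\ddot\Theta+3\dot\Theta+2\Theta=2 .
\]
By elliptic regularity all derivatives of $\Theta$ in $z$ and $\log\tau$ stay bounded as $\tau\to0$. Let $\Psi$ be the solution of $\Delta\Psi=\Theta-1$ with mean zero. The function $\log\Theta+\ddot\Psi+3\dot\Psi+2\Psi$ is constant on each sphere. Multiplying it by $\dot\Theta$ and integrating, we find
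\[
\frac{d}{d\log\tau}\int\Big(\Theta\log\Theta-|\nabla\Psi|^2-\tfrac12|\nabla\dot\Psi|^2\Big)=3\int|\nabla\dot\Psi|^2 .
\]
The integral on the left is bounded, so the right-hand side is integrable in $\log\tau$. In view of the derivative bounds, $\dot\Theta\to0$ with all derivatives. Every limit of $\Theta\sigma$ as $\tau\to0$ is therefore a round metric of curvature one, and $\tau W\to2c\,\xi_0^2$. So every tangent cone of $g$ at the origin is the Gibbons--Hawking metric with potential $2c\,\xi_0^2/\tau$ and period $\ell$, which is flat $\mathbb C^2/\mathbb Z_n$.

We collect the conclusions of this section.

\begin{theorem}\label{t-metric}
For the solution of theorem \ref{t-toda}, $W$ is positive on $\mathcal N$ if and only if (\ref{pos}) holds. In that case (\ref{metric}) is a one-sided type-D Ricci-flat Riemannian metric on $M_n$ with the following properties.
\begin{enumerate}
\item The length of $K$ tends to zero at each of the $N+1$ centres. The rescaled metric converges to flat $\mathbb C^2/\mathbb Z_n$ at the origin and to the flat model (\ref{flat}) at the other centres.
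\item Along the strings the metric has the form (\ref{edge}), with holonomy (\ref{hol}).
\item At infinity $d\xi^2+e^u|dz|^2$ is asymptotic to the flat cone $d\tau^2+\tau^2\rho\sigma$. If (\ref{pos}) is strict, then $W$ tends to a positive constant, which is the ALF behaviour. In the case of equality $W$ is comparable to $1/\tau$.
\end{enumerate}
\end{theorem}

\section{Absence of a second Killing vector}\label{s-killing}

Suppose that at least three different directions $z_j$ occur. Let $X$ be a Killing vector on a connected open subset of $M_n$. Passing to a cover, we may take $n=1$. The manifold $M_1$ has the homotopy type of $S^3$, and an Einstein metric is real analytic \cite{dk}. A local Killing vector of a simply connected analytic Riemannian manifold extends globally \cite{nom}. So $X$ is defined on all of $M_1$.

Since $X$ preserves the self-dual Weyl tensor, it preserves $\xi$ and $J$, and hence $K$ and $W$. It therefore projects to a Killing vector $\bar X$ of $d\tau^2+w\sigma$ on $\mathcal N$, with $\bar X\tau=0$. Such a vector commutes with the gradient $\partial_\tau$. Every point of $\mathcal N$ is joined to a small sphere by a radial segment in $\mathcal N$. Thus $\bar X$ is one conformal vector field on the whole of $S^2$, independent of $\tau$.

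For $\tau>\max\tau_j$ this field preserves $w\sigma$ away from the points $z_j$. The function $w$ is unbounded near these points and smooth elsewhere, so the flow of $\bar X$ fixes each of them. A conformal vector field on $S^2$ with three zeros vanishes. Hence $X$ is a function times $K$, and Killing's equation forces that function to be constant.

It remains to choose the data. Take a finite non-collinear subset of $\mathbb R^3$ with at least four points, and select four of them that are not collinear. If three of these lie on a line, put the origin at the fourth. Otherwise put it at any of the four. The remaining points of the set then occupy $l\ge3$ directions. Give each direction the same total weight $B<2/l$, shared among its points, and take $\xi_0>\mu$. Conditions (\ref{troy}) and (\ref{pos}) hold strictly. They survive a small change of the $\beta_j$ that makes every $\beta_j\xi_j^2/\xi_0^2$ rational. Together with theorem \ref{t-metric} this answers Chen's question.

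\begin{theorem}\label{t-main}
If at least three directions occur, every local Killing vector of the metric of theorem \ref{t-metric} is a constant multiple of $K$. Every finite non-collinear subset of $\mathbb R^3$ with at least four points is, after a translation, the set of centres of such a one-sided type-D Ricci-flat metric, with ALF behaviour at infinity and conical singularities along the strings. None of these metrics is locally isometric to a toric metric.
\end{theorem}

\section{Conclusions and discussion}

The centres of a one-sided type-D Ricci-flat metric need not be aligned, and their number is arbitrary. Our coordinates on $\mathbb R^3$ are natural up to a M\"obius transformation of the sphere of directions. The invariant meaning of non-alignment is the absence of a second Killing vector.

For special data the strings are not singular at all. Take three directions with one centre on each, and set
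\[
\beta_j=\tfrac12,\qquad\xi_j^2=\tfrac32\,\xi_0^2,\qquad n=4 .
\]
Then (\ref{troy}) holds, and (\ref{pos}) holds strictly because $(3/2)^{3/2}<2$. On each string $a=h=1/2$. On the double cover $z=\tilde z^2$, equation (\ref{cone}) has smooth coefficients, so $v$, $W$ and $d\eta$ are smooth. The lifted holonomy is trivial, so the bundle and its connection extend across the axis. The deck transformation acts on the fibres over the axis by half a period, hence freely. The metric therefore extends smoothly across the strings, and only the four centres remain singular.

The same construction with $n=1$ would require $\xi_j^2\ge2\xi_0^2$. This violates (\ref{pos}), since $3/\sqrt2>2$, in agreement with Li's classification \cite{li}.

Our solutions are characterized by theorem \ref{t-toda}, but we have no closed formula for them, and at the centres we have determined only the tangent cones. It would be interesting to know whether the integrability of the Boyer--Finley equation yields an explicit description, at least for the four-centre example above.

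\end{document}
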